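\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\logic}{\mathcal{L}_{LF}}
\newcommand{\PS}{\mathsf{P}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\atm}[2]{\{#1\vdash #2\}}
\newcommand{\ty}[2]{#1\langle #2\rangle}
\newcommand{\Type}{\mathrm{Type}}
\newcommand{\lf}[1]{\mathit{#1}}
\newcommand{\rn}[1]{\mbox{\textsl{#1}}}
\newcommand{\ok}{\mathrm{ok}}
\newcommand{\wf}{\mathrm{wf}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\Mem}{\mathrm{Mem}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Ctx}{\mathrm{Ctx}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\case}[1]{\par\smallskip\noindent\textbf{Case: #1.}\ }

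\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Completeness Theorem for Reasoning About LF Specifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Specifications written in the Edinburgh Logical Framework, or LF, leave variables, binding and substitution to the framework. This makes them concise, but it hides names and contexts that a first-order formalization can inspect freely. Whether reasoning power is lost in this way has mostly been examined one example at a time. This paper answers the question for $\logic$, the logic of Southern and Nadathur that underlies the Adelfa proof assistant.

We add to its proof system some basic properties of LF contexts and types, inclusion between context schemas, and induction on contexts. We consider guarded formulas, whose quantifiers are restricted to well-typed terms and well-formed contexts but whose logical structure is arbitrary. For every LF signature, such a formula is provable, with the help of auxiliary type families, exactly when Heyting arithmetic proves its first-order transcription. The reason is an internal adequacy theorem: the proof system itself proves the formula equivalent to its transcription.

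It follows that every valid guarded formula is provable from a true sentence of arithmetic, and that every guarded $\forall\exists$ meta-theorem provable in Peano arithmetic is provable in the system. Termination for G\"odel's T is not provable. We also characterize the relations between contexts that the logic can define, and we show that induction on contexts cannot be omitted.
\end{abstract}

\section{Introduction}

The meta-theory of a programming language or a logic is now often checked by machine, and much of the cost of doing so comes from bound variables. LF~\cite{HHP93} removes a large part of this cost through higher-order abstract syntax. Binders in the object system become abstractions in LF, and hypotheses become declarations in an LF context. Renaming, weakening and substitution are then inherited from the framework.

The price is that variables and contexts are no longer ordinary data. In a first-order formalization one can compare two names, list the free variables of a term, or define an arbitrary relation between contexts. It is not evident that arguments of this kind can be reproduced when the framework owns the variables, and the matter has been debated for some time~\cite{Che05,CH06,FMP15}. The underlying question is one of completeness: which properties of an LF specification can a logic designed for LF actually prove?

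\subsection{Existing Approaches to Reasoning About LF Specifications}

Twelf~\cite{PS99} and the logic $\mathcal{M}_2^+$~\cite{Sch00} establish statements of the form $\forall\exists$ by showing functions to be total. Beluga~\cite{PD10} takes a related approach with explicit contexts. Southern's thesis~\cite{Sou21}, developed further with Nadathur~\cite{NS21,SN21}, introduces the logic $\logic$. Its atomic formulas are LF typing judgements, and these may be combined freely using connectives and quantifiers over terms and contexts.

The proof system of $\logic$ has been shown to be sound, and its effectiveness has been demonstrated on examples. Completeness was explicitly not among its goals~\cite[Section 3]{SN21}. The thesis names several things it lacks, including subsumption between context schemas, relations between contexts and induction on contexts~\cite[Section 8.1]{Sou21}. Johnson and Nadathur have since supplied the first of these~\cite{JN25}. There has been no criterion for deciding when this process of extension is finished.

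\subsection{The Approach Developed in this Paper}

LF can specify addition and multiplication, so no effective sound system proves all valid formulas. The appropriate standard is therefore relative completeness, in the spirit of Cook~\cite{Coo78}. With a formula $F$ we associate the arithmetical sentence $F^\#$ that states the same property of numerically coded syntax. A proof of $F^\#$ may inspect names, use any arithmetically definable relation, and argue by induction on anything it likes.

Our aim is to prove, inside the logic, that $F$ and $F^\#$ are equivalent. There are three obstacles. First, one name may have different LF types in different contexts, and a formula may combine well-typed terms into ill-typed ones. A coding relation that follows LF typing is thus insufficient. We instead abstract the constants out of a term, which leaves a simply typed term, and code that. Second, the logic has no predicate for being a variable. We obtain one from types whose only inhabitants are variables. Third, the logic has no existential quantifier over contexts. We simulate one for each fixed goal.

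\subsection{The Contributions of this Paper}

The main contribution is a completeness theorem (Theorem~\ref{th:main}) for a proof system $\PS$ that extends the one in the thesis. For a guarded formula $F$ over any signature, $\PS$ proves $F$ over a conservative extension of the signature if and only if Heyting arithmetic proves $F^\#$. There is no restriction on the order of the signature, on its dependencies, on quantifier alternation or on the number of contexts.

The second contribution is a set of consequences that determine the power of the approach. The system is complete for valid guarded formulas relative to true arithmetic, and its classical version corresponds to Peano arithmetic (Theorem~\ref{th:relative}). Neither it nor the original system proves termination for G\"odel's T (Theorem~\ref{th:T}).

The third contribution concerns the extensions proposed in the thesis. Relations between contexts need no new syntax: the definable ones are exactly the arithmetical relations that are invariant under renaming and reordering (Theorem~\ref{th:relations}). Induction on contexts, on the other hand, is indispensable (Theorem~\ref{th:independence}).

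\subsection{Overview of the Paper}

Section~\ref{sec:logic} recalls the logic, presents $\PS$ and states the main theorem. Section~\ref{sec:sound} translates derivations into arithmetic. The converse occupies the next three sections: Section~\ref{sec:derived} develops derived rules, Section~\ref{sec:codes} relates numbers to terms, and Section~\ref{sec:adequacy} proves internal adequacy. Section~\ref{sec:consequences} draws the consequences, Section~\ref{sec:related} discusses related work, and Section~\ref{sec:conclusion} concludes.

\section{The Logic and its Proof System}\label{sec:logic}

The first two parts of this section summarize what we need from~\cite{Sou21}. The third presents the additional rules, and the fourth states the completeness theorem.

\subsection{Formulas and their Arithmetization}

We use canonical LF~\cite{HL07}. \emph{Arities} are the simple types built from $o$. The arity of an LF type results from replacing its atomic types by $o$. There are infinitely many nominal constants, or \emph{names}, of each arity. Terms and types are always canonical and correct with respect to arities, but they need not be well-typed in LF. Substitution is hereditary. We write $M\,N$ for the canonical form of an application, and we let a constant, name or variable stand for its $\eta$-expansion where a term is expected. The \emph{target} of the type $\Pi\vec x{:}\vec A.\,a\,\vec N$ is the family $a$.

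Context expressions and formulas over a well-formed signature $\Sigma$ are given by
\begin{align*}
G &::= \cdot \mid \Gamma \mid G,n{:}A\\
F &::= \atm{G}{M:A}\mid\top\mid\bot\mid F\wedge F\mid F\vee F\mid F\supset F\mid\forall x{:}\alpha.F\mid\exists x{:}\alpha.F\mid\Pi\Gamma{:}\CC.F.
\end{align*}
Here $\alpha$ is an arity and $\CC$ is a \emph{schema}, that is, a finite set of \emph{blocks} $\{\vec x\}(\vec y{:}\vec B)$. An instance of a block has terms in place of the parameters $\vec x$ and names in place of $\vec y$. An instance of a schema is a concatenation of instances of its blocks. Negation and equivalence ($\equiv$) are defined as usual.

A closed atom $\atm{G}{M:A}$ is valid when $G$ is a well-formed LF context, $A$ is a well-formed type in it, and $M$ has type $A$. Term quantifiers range over all closed terms of the given arity, names being allowed. Context quantifiers range over all instances of the schema.

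Let $\HA$ and $\PA$ be Heyting and Peano arithmetic, extended by definitions with symbols for the primitive recursive functions. Fix a standard G\"odel numbering of LF syntax. The validity of closed atoms is then primitive recursive. The basic meta-theorems of LF~\cite[Chapter 2]{Sou21} are proved by inductions on syntax that can be carried out in $\HA$. We use weakening, strengthening, exchange and substitution, as well as the following \emph{spine property}. In a well-formed context, $h\,\vec M$ has the atomic type $P$ exactly when $h$ is declared with a type $\Pi\vec x{:}\vec A.P'$, each $M_j$ has type $A_j[\vec M/\vec x]$, and $P$ is $P'[\vec M/\vec x]$.

\begin{definition}[Arithmetization]
The arithmetical formula $F^\#$ has one number variable for each free variable of $F$. If $F$ is an atom, $F^\#$ says that the instance of $F$ coded by these numbers is valid. The translation commutes with the connectives. It turns a quantifier of $F$ into a number quantifier restricted to codes of closed terms of the given arity, or of instances of the given schema. We write $F^\#_\Sigma$ when the signature matters.
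\end{definition}

Clearly a closed formula $F$ is valid if and only if $F^\#$ is true.

\subsection{The Original Proof Rules}

A sequent consists of a finite set of names called its \emph{support}, eigenvariables, context variables, assumptions and a goal. Eigenvariables range over terms that avoid the support. The quantifier rules therefore \emph{raise}: they introduce an eigenvariable applied to all the names in the support. A context variable carries a schema, a set of names \emph{excluded} from it, and a list of block instances known to occur in it. The declarations in these blocks, together with those displayed in $G$, are the \emph{explicit bindings} of $G$.

The system of~\cite[Chapter 4]{Sou21}, which we call $\PS_0$, has the following rules.
\begin{enumerate}
\item There are the rules of intuitionistic sequent calculus with cut, and rules that add or discard unused names and variables. A name that is added may be excluded from any context variable. The axiom \rn{id} holds modulo permutations of the support that move only names excluded from the free context variables of the formula.
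\item The rules \rn{abs-L} and \rn{abs-R} replace $\atm{G}{M:\Pi x{:}B.C}$ by $\atm{G,y{:}B}{M\,y:C[y/x]}$. The name $y$ is new and is excluded from the context variable of $G$.
\item The rule \rn{app-R} proves $\atm{G}{h\,\vec M:P}$ by the spine property, where $h$ is a constant or is explicitly bound in $G$. It requires some assumption with context $G$.
\item The rule \rn{app-L}, or \emph{case analysis}, inverts the spine property on an assumption of atomic type. The candidate heads are the constants, the explicitly bound names, and the names declared by one further block, which is then recorded in the context variable. That block may use new names, or names of the support that are neither excluded nor already bound. For each head the rule poses a unification problem, and it has one premise for each member of a set of solutions that covers all solutions.
\item The rule \rn{ind} applies to a goal built from universal quantifiers and implications. It annotates one atomic antecedent with $@^i$, for an unused index $i$, and assumes a copy of the goal in which that antecedent is annotated with $*^i$. The left rules turn $@^i$ and $*^i$ into $*^i$, and the right rules derive $@^i$ from $*^i$.
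\item There are rules for weakening, strengthening, exchange and substitution in LF. Of these we use only the last, \rn{LF-inst}, which yields $\atm{G}{M[N/n]:A[N/n]}$ from $\atm{G,n{:}B}{M:A}$ and $\atm{G}{N:B}$.
\end{enumerate}
We read the rules as the examples in the thesis use them. In particular, a context variable of schema $\CC$ followed by blocks of $\CC$ is an instance of $\CC$, and \rn{id} applies to identically annotated formulas.

One restriction is necessary. Higher-order unification is undecidable~\cite{Gol81}, so derivations cannot be checked if arbitrary covering sets are allowed. We require each covering set to be finite and its covering property to be provable in $\HA$. This is so for the results of pattern unification~\cite{Mil91}, which is what Adelfa uses.

\subsection{Additional Rules for Contexts}

The system $\PS_0$ says little about the well-formedness of contexts and types. For example, because of the side condition on \rn{app-R}, it proves no atom from an empty set of assumptions. To state the missing rules we need to express well-formedness by formulas.

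\begin{definition}[Shapes and Indices]
The \emph{shape} of a type is the simple type over the type families that remains when its terms are deleted. The \emph{indices} of a type, and their \emph{classifiers}, are defined as follows.
\begin{enumerate}
\item If $a:\Pi\vec x{:}\vec K.\Type$, the indices of $a\,\vec M$ are the terms $M_j$, with classifiers $K_j[\vec M/\vec x]$.
\item The indices of $\Pi x{:}B.C$ are those of $B$, followed by $\lambda x.M$ with classifier $\Pi x{:}B.K$ for each index $M$ of $C$ with classifier $K$.
\end{enumerate}
We write $\ty{\sigma}{\vec M}$ for the type with shape $\sigma$ and indices $\vec M$. If $\vec p$ are distinct variables, $\ty{\sigma}{\vec p}$ is the \emph{generic type} of shape $\sigma$.
\end{definition}

Two facts follow by induction on shapes. The indices of a generic type, declared with their classifiers, form a well-formed context. A type is well-formed in a well-formed context exactly when each of its indices has its classifier as type.

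We assume, adding them if necessary, that every signature has a family $1:\Type$ and a constant ${\star}:1$. We put
\[
\ok(G) := \atm{G}{{\star}:1},\qquad
\wf(G,A) := \bigwedge_j\atm{G}{M_j:K_j},\qquad
\dec(G,f) := \bigvee_\sigma\exists\vec p.\,\atm{G}{f:\ty{\sigma}{\vec p}}.
\]
Here the $M_j$ are the indices of $A$ and the $K_j$ are their classifiers. The disjunction is over the shapes that have the arity of $f$, drawn from any finite set containing the shapes of the declarations in $G$ and in the schema of its context variable. For a name $n$ and a well-formed $G$, the formula $\dec(G,n)$ thus says that $n$ is declared in $G$. By \rn{app-R}, every atom with context $G$ implies $\ok(G)$.

\begin{figure}[t]
\[
\begin{array}{lll}
\rn{LF-ax} & \atm{\cdot}{M:A} & \text{if it is closed and valid}\\[3pt]
\rn{LF-var} & \ok(G)\supset\atm{G}{n:B} & \text{if $n{:}B$ is an explicit binding of $G$}\\[3pt]
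\rn{LF-ext} & \ok(G')\supset\atm{G}{M:A}\supset\atm{G'}{M:A} & \text{if $G$ is empty or a prefix of $G'$}\\[3pt]
\rn{LF-type} & \atm{G}{M:A}\supset\wf(G,A)\\[3pt]
\rn{LF-ctx} & \multicolumn{2}{l}{\ok(G,n{:}B)\equiv\ok(G)\wedge\wf(G,B)\wedge\neg\dec(G,n)}\\[8pt]
\rn{incl} & (\Pi\Gamma{:}\CC'.F)\supset(\Pi\Gamma{:}\CC.F) & \text{if each block of $\CC$ is an instance of $\CC'$}
\end{array}
\]
\[
\frac{F[\cdot/\Gamma]\qquad
\bigl\{\,\Pi\Gamma{:}\CC.\;F\supset\forall\vec x.\,\ok(\Gamma,\vec n{:}\vec B)\supset F[(\Gamma,\vec n{:}\vec B)/\Gamma]\,\bigr\}}
{\Pi\Gamma{:}\CC.\;\ok(\Gamma)\supset F}\ \rn{ctx-ind}
\]
\caption{The Additional Rules}\label{fig:rules}
\end{figure}

The system $\PS$ is $\PS_0$ together with the rules in Figure~\ref{fig:rules}. The first five record standard facts about LF. In \rn{incl}, the parameters of a block are treated as variables and the variables it declares as names. In \rn{ctx-ind}, the conclusion is closed and has no annotations. There is one premise for each block of $\CC$, with parameters $\vec x$, and each choice $\vec n{:}\vec B$ of distinct names for its declarations. Choices that differ by a permutation fixing the names in $F$ are taken only once, so there are finitely many premises.

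\subsection{Guarded Formulas and the Completeness Theorem}

The quantifiers of $\logic$ range over ill-typed expressions too. A statement about a specification discards these by means of typing hypotheses. We make this usage precise with the familiar notion of strictness~\cite{PS98}.

\begin{definition}[Guarded Formulas]
An occurrence of a free term variable $x$ in an atom or a block is \emph{strict} if its arguments are distinct variables bound by $\lambda$ or $\Pi$ there, and it does not lie within an argument of a free term variable. The free variables of a block are its parameters. A schema is \emph{guarded} if each parameter of each block has a strict occurrence in that block.

A formula is \emph{guarded} if its schemas are guarded and its quantifiers occur only in the forms
\[
\mathcal{Q}.\,(H_1\supset\cdots\supset H_k\supset F)
\qquad\text{and}\qquad
\exists\vec x.\,(H_1\wedge\cdots\wedge H_k\wedge F).
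\]
Here $\mathcal{Q}$ is a sequence of universal term and context quantifiers, and the \emph{guards} $H_j$ are atoms. Each quantified term variable must occur strictly in a guard, and each quantified context variable must occur in a guard. A final conjunct $\top$ may be omitted.
\end{definition}

A typed quantifier $\forall x.\atm{G}{x:A}\supset F$ is of the permitted form, and so is $\Pi\Gamma{:}\CC.\,\ok(\Gamma)\supset F$. The running example of the thesis, uniqueness of typing, is guarded as it stands:
\[
\Pi\Gamma{:}\CC.\,\forall e\,t_1\,t_2\,d_1\,d_2.\;
\atm{\Gamma}{d_1:\lf{of}\,e\,t_1}\supset\atm{\Gamma}{d_2:\lf{of}\,e\,t_2}\supset
\exists d.\,\atm{\cdot}{d:\lf{eq}\,t_1\,t_2}.
\]

Auxiliary notions are introduced in an LF development by declaring new families. We call an extension of $\Sigma$ \emph{conservative} if each new term constant has a new family as its target.

\begin{theorem}[Completeness]\label{th:main}
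Let $F$ be a closed guarded formula over $\Sigma$. A conservative extension $\Sigma^*$ can be computed from $\Sigma$ and $F$ such that the following are equivalent.
\begin{enumerate}
\item $\HA$ proves $F^\#_\Sigma$.
\item $\PS$ proves $F$ over $\Sigma^*$.
\item $\PS$ proves $F$ over some conservative extension of $\Sigma$.
\end{enumerate}
If $F$ has no context quantifiers, the rules \rn{incl} and \rn{ctx-ind} are not needed in (2).
\end{theorem}

That (2) implies (3) is trivial. We show that (3) implies (1) in the next section, and that (1) implies (2) at the end of Section~\ref{sec:adequacy}.

\section{Soundness Relative to Arithmetic}\label{sec:sound}

A single derivation contains only finitely many formulas. Its soundness can therefore be verified in arithmetic without a truth predicate, by following the arguments of~\cite[Chapter 4]{Sou21}.

\begin{theorem}[Arithmetical Soundness]\label{th:sound}
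If $\PS$ proves a closed formula $F$ without annotations over a signature $\Sigma'$, then $\HA$ proves $F^\#_{\Sigma'}$.
\end{theorem}

\begin{proof}
Let the depth of a term be $0$ for a head without arguments, and otherwise one more than the largest depth of its arguments or of its body. Assign a number variable $b_i$ to each annotation index. The annotations $@^i$ and $*^i$ on $\atm{G}{M:A}$ are read as saying that the depth of $M$ is at most $b_i$, respectively less than $b_i$.

For a sequent $S$, let $S^\#$ say that the arithmetized assumptions imply the arithmetized goal under every assignment of the following kind. The members of the support receive distinct names. The eigenvariables receive closed terms that avoid these names. The context variables receive contexts that meet their recorded constraints, and the $b_i$ receive arbitrary numbers.

For each formula, $\HA$ proves two facts, as an induction on the formula shows:
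\begin{enumerate}
\item[(a)] substituting an expression for a variable has the same effect as assigning the value of the expression to the variable;
\item[(b)] applying a permutation of names to a whole assignment does not affect the formula.
\end{enumerate}
We show that $\HA$ proves $S^\#$ by induction on the derivation of $S$.

\case{logical and structural rules, and \rn{incl}}
These follow by intuitionistic logic and (a). The value of a raised eigenvariable is obtained by abstracting the names of the support from the value of the quantified variable. A name added to the support is assigned a name that occurs nowhere in the assignment. For \rn{id} we use (b), noting that the permutation fixes the values of all the variables involved.

\case{rules for atoms other than case analysis}
Each is an instance of a formation rule or meta-theorem of LF. For \rn{LF-ctx} we also use the fact that the $\eta$-expansion of a name is typeable exactly when the name is declared, and then has its declared type. The annotations are respected by the definition of depth.

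\case{case analysis}
Take an assignment that validates the atom. The spine property yields its head and the typings of its arguments. If the head is declared in a block not yet recorded, it also yields that block. After abstraction over the support, these data solve the unification problem for one of the candidate heads. The covering property, which is provable in $\HA$, factors this solution through a member of the covering set. By (a) we obtain an assignment for the corresponding premise that validates its assumptions and gives its goal the same meaning.

\case{\rn{ind} and \rn{ctx-ind}}
The first is course-of-values induction on $b_i$. The second is induction on the number of blocks in a well-formed instance. The names declared by the last block are distinct, so by (b) one of the premises applies.
\end{proof}

It remains to remove the dependence on the larger signature.

\begin{lemma}\label{lem:conservative}
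If $F$ is a closed guarded formula over $\Sigma$ and $\Sigma'$ is a conservative extension, then $\HA$ proves $F^\#_\Sigma\leftrightarrow F^\#_{\Sigma'}$.
\end{lemma}

\begin{proof}
Consider a valid atom over $\Sigma'$ whose context and type mention only families of $\Sigma$. The head of its term has a target in $\Sigma$, so it is a variable or a constant of $\Sigma$. The types of the arguments again mention only families of $\Sigma$. The same holds for the indices of the types in the atom. By induction, the atom lies over $\Sigma$ and is valid there.

A strict occurrence of a variable puts a copy of the body of its value into the instance of a guard or block. The guards therefore confine quantified variables and block parameters to expressions over $\Sigma$. An induction on $F$, with values over $\Sigma$ for its free variables, completes the proof.
\end{proof}

Together these results show that (3) implies (1) in Theorem~\ref{th:main}.

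\section{An Auxiliary Signature and Some Derived Rules}\label{sec:derived}

We now fix $\Sigma$ and $F$. This section constructs $\Sigma^*$ and derives the principles that let us reason in $\PS$ in an ordinary mathematical style.

\subsection{The Auxiliary Signature}

Let $\Sh$ be a finite set of shapes over $\Sigma$, closed under subexpressions, that contains the families of $\Sigma$ and the shapes of all types in $\Sigma$, in $F$ and in the schemas of $F$. Let $\Ar$ be a finite set of arities, closed under subexpressions, that contains
\begin{itemize}
\item the arities of the shapes in $\Sh$, and
\item the arity of every subterm of $\Sigma$, of $F$ and its schemas, and of the generic types of shapes in $\Sh$ and their classifiers, both as it stands and when abstracted over the variables bound above it.
\end{itemize}
Heads count as subterms here. A type is \emph{admissible} if its arity is in $\Ar$ and its shape is $\tau_1\to\cdots\to\tau_k\to a$ with $a$ and all $\tau_j$ in $\Sh$. Types with shapes in $\Sh$ are admissible, and so are the classifiers of their indices.

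The signature $\Sigma^*$ adds three groups of declarations to $\Sigma$.
\begin{enumerate}
\item There is a new family $\lf{nat}$ with zero and successor. For each of finitely many primitive recursive functions there is a family for its graph, with one constant for each defining equation. We include addition, multiplication, the functions needed in $F^\#$ and in Figure~\ref{fig:sig}, and those used to define them. For a primitive recursive condition $\varphi$, we write $[\varphi]$ for the type stating that its characteristic function takes the value for truth.
\item For each $\alpha\in\Ar$ there is a type $\nu_\alpha$, obtained by replacing each occurrence of $o$ in $\alpha$ by a new family of its own. These families have no indices and no constants, and different arities share none of them.
\item There are the declarations in Figure~\ref{fig:sig}. In them $\iota_\alpha$ is $\alpha$ with $\iota$ in place of $o$, all subscripts range over $\Ar$, and $a$ is $\lf{nat}$, $\iota$ or a family of $\Sigma$. Free variables are implicitly $\Pi$-bound.
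\end{enumerate}

\begin{figure}[t]
\[
\begin{array}{l}
\lf{eq}_a:\Pi\vec u.\;a\,\vec u\to a\,\vec u\to\Type
\qquad\qquad \lf{refl}_a:\lf{eq}_a\,\vec u\,w\,w\\[5pt]
\iota,\ \lf{env}:\Type\qquad \lf{nil}:\lf{env}\qquad
\lf{cons}_\alpha:\lf{nat}\to\iota_\alpha\to\lf{env}\to\lf{env}\\[2pt]
\lf{mem}_\alpha,\ \lf{ev}_\alpha:\lf{env}\to\lf{nat}\to\iota_\alpha\to\Type\\[5pt]
\lf{here}_\alpha:\lf{mem}_\alpha\,(\lf{cons}_\alpha\,i\,x\,E)\,i\,x\\[2pt]
\lf{there}_{\alpha,\beta}:[i\neq j]\to\lf{mem}_\alpha\,E\,i\,x\to\lf{mem}_\alpha\,(\lf{cons}_\beta\,j\,y\,E)\,i\,x\\[5pt]
\lf{sym}_\alpha:[i\text{ is a symbol}]\to\lf{mem}_\alpha\,E\,i\,x\to\lf{ev}_\alpha\,E\,i\,x\\[2pt]
\lf{app}_{\alpha\to\beta}:[m=m_1\,m_2]\to\lf{ev}_{\alpha\to\beta}\,E\,m_1\,f\to\lf{ev}_\alpha\,E\,m_2\,x\to\lf{ev}_\beta\,E\,m\,(f\,x)\\[2pt]
\lf{lam}_{\alpha\to\beta}:[m=\lambda i.m_1]\to
\bigl(\Pi y{:}\iota_\alpha.\,\lf{ev}_\beta\,(\lf{cons}_\alpha\,i\,y\,E)\,m_1\,(f\,y)\bigr)\to\lf{ev}_{\alpha\to\beta}\,E\,m\,f
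\end{array}
\]
\caption{Equality, Environments and Evaluation}\label{fig:sig}
\end{figure}

The side conditions in the figure refer to the following data. A \emph{label} is the G\"odel number of a name whose arity is in $\Ar$. A \emph{symbol} is a label or the G\"odel number of a constant of $\Sigma$. A \emph{code} is the number of a simply typed $\lambda$-term, not necessarily normal, that is built from symbols, uses labels as its bound variables, and has only subterms with arities in $\Ar$. The side conditions include the requirement that the codes have the indicated arities. Canonical codes, up to renaming of bound labels, are identified with G\"odel numbers of LF terms.

Let $\UU$ be the schema with the blocks $\{\vec p\}(y{:}\ty{\sigma}{\vec p})$ for $\sigma\in\Sh$, and $(y{:}\iota_\alpha)$ and $(y{:}\nu_\alpha)$ for $\alpha\in\Ar$. By \rn{incl}, what is proved for $\UU$ holds for each schema in $F$.

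\emph{In the rest of this section and in the next two, all lemmas assert derivability in $\PS$ over $\Sigma^*$.} Context expressions in their statements are instances of $\UU$, and $\dec$ refers to the shapes in $\UU$. Quantification over shapes, arities or constants abbreviates a finite conjunction or disjunction.

\subsection{Reasoning About Terms}

A name is \emph{fresh} for an expression if it does not occur in it and is excluded from its context variables. We can always add a name that is fresh for the whole sequent.

Before a case analysis we generalize the terms involved to eigenvariables, and afterwards we instantiate the result. The unification problems that arise are then solved by pattern steps, by deleting trivial equations, and by one further kind of step. This step solves $u\,\vec n=M$, where $u$ does not occur in $M$ and the distinct names $\vec n$ include those of $M$. The resulting sets of solutions are covering, provably in $\HA$.

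For a type $A=\Pi\vec y{:}\vec B.\,a\,\vec U$, equality \emph{in $G$ at $A$} is the formula
\[
M\doteq N\ :=\ \exists d.\,\atm{G}{d:\Pi\vec y{:}\vec B.\;\lf{eq}_a\,\vec U\,(M\,\vec y)\,(N\,\vec y)}.
\]

\begin{lemma}[Abstraction, Application and Equality]\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $y$ is fresh for $\atm{G}{M:\Pi x{:}B.C}$, this atom is equivalent to $\atm{G,y{:}B}{M\,y:C[y/x]}$. We call the two directions \emph{opening} and \emph{closing}. Opening turns $@^i$ and $*^i$ into $*^i$. If $y$ is fresh for $G$, then $\neg\dec(G,y)$, so that $\ok(G)$ and $\wf(G,B)$ imply $\ok(G,y{:}B)$.
\item The atoms $\atm{G}{M:\Pi x{:}B.C}$ and $\atm{G}{N:B}$ imply $\atm{G}{M\,N:C[N/x]}$. If $\ok(G)$ and the first $j-1$ conjuncts of $\wf(G,A)$ hold, then $\wf(G,K)$ holds for the classifier $K$ of the $j$th index of $A$.
\item The atom $\atm{G}{M:A}$ implies $M\doteq M$. If $M\doteq N$, then $M$ and $N$ are interchangeable in every formula.
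\end{enumerate}
\end{lemma}

\begin{proof}
(1) The rules \rn{abs-L} and \rn{abs-R} give the equivalence for a new name $y'$, and \rn{id} exchanges $y$ with $y'$. To refute $\atm{G}{y:\ty{\sigma}{\vec p}}$, open it completely. Case analysis finds no declaration of $y$. The last assertion follows by \rn{LF-ctx}.

(2) Open the first atom and use \rn{LF-inst}. For the second assertion, let $\vec p$ be the generic indices and $\vec K$ their classifiers. By \rn{LF-ax} and \rn{LF-ext}, the term $\lambda p_1\ldots\lambda p_j.p_j$ has type $\Pi p_1{:}K_1\ldots\Pi p_j{:}K_j.K_j$ in $G$. Apply it to the first $j-1$ indices of $A$ and use \rn{LF-type}.

(3) For reflexivity, open the atom, type its indices by \rn{LF-type}, apply $\lf{refl}_a$ and close. For a formula $Q[x]$, we prove $\forall x\,x'.\;x\doteq x'\supset(Q[x]\equiv Q[x'])$. Once the equation is opened, its only possible head is $\lf{refl}_a$, whose unifier identifies $x$ and $x'$.
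\end{proof}

The next lemma describes what can be learned about the head of a term. Its last part shows that the types $\nu_\alpha$ recognize names.

\begin{lemma}[Heads]\label{lem:heads}
Let $h$ and $h'$ be constants or names, and let $a$ and $a'$ be families for which equality has been declared.
\begin{enumerate}
\item For a name $n$, the atom $\atm{G}{n\,\vec M:P}$ implies $\dec(G,n)$. If $n'$ is a different name, $\dec((G,n{:}B),n')$ implies $\dec(G,n')$.
\item Suppose $\atm{G}{h:\Pi\vec x{:}\vec A.\,a\,\vec N}$, where the type is the declared one if $h$ is a constant. Then $\atm{G}{h\,\vec M:a'\,\vec U}$ is refutable if $a'$ is not $a$. Otherwise it is equivalent to the conjunction of all $\atm{G}{M_j:A_j[\vec M/\vec x]}$ and all $U_l\doteq N_l[\vec M/\vec x]$.
\item An equation $h\,\vec M\doteq h'\,\vec M'$ at an atomic type is refutable if $h$ and $h'$ differ. Otherwise it implies $M_j\doteq M'_j$ at the type of the $j$th argument of $h$.
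\item Let $\alpha\in\Ar$. For a name $n$ of arity $\alpha$ we have $\atm{n{:}\nu_\alpha}{n:\nu_\alpha}$. Conversely, given $\atm{G}{f:\nu_\alpha}$ for a raised eigenvariable $f$, it suffices to treat the cases in which $f$ is a name.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1)--(3) we may take $G$ to be a variable of schema $\UU$ and instantiate it afterwards.

(1) Case analysis makes a declaration of the head explicit in $G$, and \rn{LF-var} applies. For the second assertion we open the atom first and obtain $\ok(G)$ from \rn{LF-ctx}.

(2) The conjunction implies the atom by Lemma~\ref{lem:basic}. For the converse, suppose first that $h$ is a name, and generalize its type to $\ty{\sigma}{\vec p}$. Opening and analyzing $\atm{G}{h:\ty{\sigma}{\vec p}}$ makes a declaration $h{:}\ty{\tau}{\vec q}$ explicit and unifies the final atomic types of the two types. The arguments of $h$ are the $\eta$-expansions of the opened names. Analyzing them in turn unifies the corresponding domains in the same way. All these problems are patterns, and in the surviving cases $\ty{\tau}{\vec q}$ is $\ty{\sigma}{\vec p}$.

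Thus the stated type of $h$ is its declared type, whether $h$ is a name or a constant. Now analyze $\atm{G}{h\,\vec z:a'\,\vec u}$ with eigenvariables $\vec z$ and $\vec u$. There is no case if $a'$ is not $a$. Otherwise the only case supplies the typings of $\vec z$ and assigns $\vec N[\vec z/\vec x]$ to $\vec u$. The equations follow by \rn{LF-type} and reflexivity.

(3) Analysis of the equation unifies $h\,\vec z$ with $h'\,\vec z\,'$. If the heads agree, it identifies $\vec z\,'$ with $\vec z$. These terms are typed by \rn{LF-type}, (1) and (2), so reflexivity applies.

(4) The first assertion follows from \rn{LF-var}. For the second, open the atom with names $\vec y$. Only declarations of type $\nu_\alpha$ have the required target, so $f\,\vec y$ has a name $n$ as its head. When the $j$th argument of $n$ is opened, its only possible head is $y_j$, since no other declaration has that target. The same reasoning applies to the arguments of $y_j$, and so on down the type. After finitely many analyses $f$ is the $\eta$-expansion of $n$.
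\end{proof}

\subsection{Numbers and Induction}

Write $N(k)$ for $\atm{\cdot}{k:\lf{nat}}$. An arithmetical formula $\varphi$ is translated into a formula $\overline\varphi$ by restricting its quantifiers to $N$ and by expressing equations through $\doteq$ and the graph families. Raising makes a number appear to depend on names, and we need to know that it does not.

\begin{lemma}[Numbers]\label{lem:numbers}\leavevmode
\begin{enumerate}
\item Induction on $N$ is available for all formulas, and $\overline\varphi$ is provable for each sentence $\varphi$ provable in $\HA$.
\item If the family of $P$ is $\lf{nat}$ or a graph family, $\atm{G}{d:P}$ is equivalent to $\ok(G)\wedge\atm{\cdot}{d:P}$.
\item A raised eigenvariable that satisfies $N$ may be replaced by one that is applied to no names.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Induction is \rn{ind} followed by case analysis. The axioms for equality and successor follow from Lemmas~\ref{lem:basic}(3) and~\ref{lem:heads}(3). Each graph family is total and functional and obeys its equations, by the induction that matches its definition.

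(2) From right to left we use \rn{LF-ext}. From left to right we use induction on the atom, treating the families in the order of their definition. No declaration of $\UU$ has one of them as target, so the head is a constant and \rn{app-R} rebuilds the term in the empty context.

(3) For any arity $\alpha$, we first prove
\[
\forall k.\,N(k)\supset\forall f\,w.\;\atm{\cdot}{f:\iota_\alpha\to\lf{nat}}\supset f\,w\doteq k\supset f\doteq\lambda y.k
\]
by induction on $k$. Opening and analyzing the typing of $f$ shows that $f$ is constantly zero or is the successor of some $f'$ of the same type. In the first case $k$ is zero. In the second, $k$ is the successor of some $k'$ with $f'\,w\doteq k'$, and the induction hypothesis applies.

Now suppose $N(t)$, and let $n$ be a name of arity $\alpha$ in $t$. By \rn{LF-ext} and closing, $\lambda n.t$ has type $\iota_\alpha\to\lf{nat}$. The displayed formula, with $\lambda n.t$, $n$ and $t$ for $f$, $w$ and $k$, gives $t[y/n]\doteq t$ for a fresh $y$. When $t$ is a raised eigenvariable, analysis of this equation prunes its argument $n$.
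\end{proof}

From now on we omit the bar, use theorems of $\HA$ freely, and take numbers to contain no names.

The rule \rn{ind} treats one family at a time, whereas the families of $\Sigma$ may be mutually recursive. We obtain simultaneous induction by nesting, as in Beki\'c's reduction of simultaneous fixed points~\cite{Bek84}.

\begin{lemma}[Simultaneous Induction]\label{lem:simul}
For each family $a$ of $\Sigma$, let $H_a$ be $\atm{\Gamma}{x:a\,\vec u}$, and let $F_a$ be a formula with free variables among $\Gamma,x,\vec u$. In proving all the formulas $\Pi\Gamma{:}\UU.\forall x\,\vec u.\,H_a\supset F_a$, we may analyze $x$ as $h\,\vec z$. Whenever the typing of some $z_j$ is opened to an instance of some $H_b$, we may then use the corresponding instance of $F_b$.
\end{lemma}

\begin{proof}
Write $H_a^{[t]}\supset Q$ for $H_a^{*^1}\supset\cdots\supset H_a^{*^t}\supset Q$. For a list $a_1,\ldots,a_t$ of distinct families, let $I_r$ be the universal closure of $H_{a_r}^{[r]}\supset F_{a_r}$. We claim that $I_1,\ldots,I_t$ imply the closure of $H_a^{[t]}\supset H_a\supset F_a$ for every $a$. The lemma is the case $t=0$. We argue by induction on the number of families not in the list.

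If $a$ is $a_r$, the claim follows from $I_r$. Otherwise apply \rn{ind} with index $t+1$ to the unannotated $H_a$. The hypothesis it supplies is $I_{t+1}$ for the list extended by $a$. Analyze all $t+1$ copies of $H_a$. The first analysis fixes $h$ and $\vec z$, and each of the others has just one case. Hence the typing of each $z_j$ is available with each of the annotations $*^1,\ldots,*^{t+1}$, and this remains so when all copies are opened with the same names. The claim for the longer list yields the required instance of $F_b$.
\end{proof}

\section{Representing Terms by Numbers}\label{sec:codes}

This section relates codes to terms without regard to typing in $\Sigma$. We first evaluate codes to simply typed terms over $\iota$. We then use environments to tie labels to names. Finally we account for the constants of $\Sigma$.

\subsection{Evaluation}

Omitting arities where they are clear, we put
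\[
\Mem(\Delta,E,i,x):=\exists d.\atm{\Delta}{d:\lf{mem}\,E\,i\,x},\qquad
\Ev(\Delta,E,m,x):=\exists d.\atm{\Delta}{d:\lf{ev}\,E\,m\,x}.
\]
We call $x$ the \emph{entry} for $i$, respectively the \emph{value} of $m$, in $(\Delta,E)$. Whenever we evaluate a code we assume that $\atm{\Delta}{E:\lf{env}}$ and that every free symbol of the code has an entry.

The following unfolding properties come from case analysis in one direction and from \rn{app-R} in the other. Lemma~\ref{lem:numbers} handles the side conditions, and \rn{LF-type} supplies the typings of arguments.
\begin{itemize}
\item The entry for $i$ in $\lf{cons}\,j\,y\,E$ is $y$ if $i=j$, and otherwise is the entry for $i$ in $E$.
\item The value of a symbol is its entry.
\item The values of $m_1\,m_2$ are the terms $f\,x$, where $f$ and $x$ are values of $m_1$ and $m_2$.
\item The term $f$ is a value of $\lambda i.m_1$ in $(\Delta,E)$ exactly when $f\,y$ is a value of $m_1$ in $((\Delta,y{:}\iota_\alpha),\lf{cons}\,i\,y\,E)$. Here $y$ is fresh for $\Delta$, $E$ and $f$.
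\end{itemize}
Entries are unique up to $\doteq$, by induction on $E$. They persist when $\Delta$ is extended, by \rn{LF-ext}. The usual properties of an environment semantics can now be derived.

\begin{lemma}[Evaluation]\label{lem:eval}\leavevmode
\begin{enumerate}
\item Each code has a value, which is unique up to $\doteq$.
\item If each free symbol of $m$ has a common entry in $(\Delta,E)$ and $(\Delta',E')$, then a value of $m$ in the first is a value of $m$ in the second.
\item Let $w$ be the value of $m_0$ in $(\Delta,E)$, and let the substitution $m[m_0/i]$ capture no label. Then the value of $m$ in $(\Delta,\lf{cons}\,i\,w\,E)$ is the value of $m[m_0/i]$ in $(\Delta,E)$.
\item Codes that are $\alpha\beta$-convertible have the same value.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1)--(3) are proved by induction on the size of the code, with contexts and environments universally quantified. Symbols and applications are immediate by unfolding. Consider $m=\lambda j.m_1$, and take a fresh name $y$.

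For (1), the induction hypothesis gives a value $v$ of $m_1$ in $\lf{cons}\,j\,y\,E$, and $\lambda y.v$ is a value of $m$. Two values $f$ and $f'$ satisfy $f\,y\doteq f'\,y$, and closing gives $f\doteq f'$.

For (2), extend both contexts by the same $y$ and both environments by the same entry. The hypothesis on entries then holds for $m_1$.

For (3), if $i$ is not free in $m$ we use (2). Otherwise $j$ differs from $i$ and is not free in $m_0$. By (2) we may exchange the entries for $j$ and $i$, and $w$ remains the value of $m_0$ in $\lf{cons}\,j\,y\,E$. The induction hypothesis then applies to $m_1$.

For (4), consider first a redex $(\lambda i.m_1)\,m_0$ whose contraction captures no label. Its value is $f\,w$, where $f$ and $w$ are the values of its two parts. Unfolding the first of these and substituting $w$ for $y$ by \rn{LF-inst} shows that $f\,w$ is the value of $m_1$ in $\lf{cons}\,i\,w\,E$. By (3), it is the value of $m_1[m_0/i]$ in $E$.

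Next consider renaming $\lambda i.m_1$ to $\lambda j.m_1[j/i]$, where $j$ does not occur in the former. By (2), the value of $m_1$ in $\lf{cons}\,i\,y\,E$ is its value in $\lf{cons}\,i\,y\,(\lf{cons}\,j\,y\,E)$. By (3), this is the value of $m_1[j/i]$ in $\lf{cons}\,j\,y\,E$.

By induction on the code, both kinds of step preserve values when made inside it. Finally, $\HA$ proves that convertible codes reach a common normal form by such steps, and these introduce no new free symbols or arities. Induction on the number of steps and (1) complete the proof.
\end{proof}

\subsection{States}

A state is a finite one-to-one table of labels and names. It records each name twice: at the type $\nu_\alpha$, to certify that it is a name, and at the type $\iota_\alpha$, for use in evaluation.

\begin{definition}[States]
Let $s=(\Theta,\Delta,E,e)$ consist of two context expressions, a term and a number coding a finite set of labels. Put
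\begin{align*}
L_s(i,f) &:= i\in e\wedge\Mem(\Delta,E,i,f),\\
\Cov_s(G,e_0) &:= \bigwedge_{\alpha\in\Ar}\Pi\Theta'{:}\UU.\,\forall f{:}\alpha.\;
\atm{\Theta'}{f:\nu_\alpha}\supset\dec(G,f)\supset\exists i\in e_0.\,L_s(i,f).
\end{align*}
In $L_s(i,f)$ the label must have the arity of $f$, and we say that $f$ is \emph{listed} under $i$. The formula $\St(s)$, read ``$s$ is a state'', is the conjunction of the following:
\begin{enumerate}
\item $\ok(\Theta)$ and $\atm{\Delta}{E:\lf{env}}$;
\item for each $i\in e$ of arity $\alpha$ there is an $f$ with $L_s(i,f)$ and $\atm{\Theta}{f:\nu_\alpha}$;
\item $L_s(i,f)$ and $L_s(j,f)$ imply $i=j$;
\item $\Cov_s(\Theta,e)$ and $\Cov_s(\Delta,e)$.
\end{enumerate}
We write $s\le s'$ for $\forall i\,f.\,L_s(i,f)\supset L_{s'}(i,f)$. For a label $i$ and a name $n$ of arity $\alpha$,
\[
s+(i,n):=\bigl((\Theta,n{:}\nu_\alpha),\ (\Delta,n{:}\iota_\alpha),\ \lf{cons}_\alpha\,i\,n\,E,\ e\cup\{i\}\bigr).
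\]
\end{definition}

By Lemma~\ref{lem:heads}(4), $\Cov_s(G,e_0)$ can be proved and used as the statement that every name declared in $G$ is listed under a label in $e_0$. For the same reason, given $i\in e$ we may speak of the name listed under $i$. The tuple $(\cdot,\cdot,\lf{nil},\emptyset)$ is a state.

To assert the existence of a state we would need to quantify existentially over contexts. Instead, we say that we \emph{may assume} objects with a property $H$ if
\[
\bigl(\Pi\vec\Gamma.\,\forall\vec x.\;H\supset Q\bigr)\supset Q
\]
is derivable for every goal $Q$ without annotations. For a fixed $Q$ this is a single formula, so it can be proved by induction.

\begin{lemma}[Enlarging a State]\label{lem:states}
Let $s$ be a state, and let $n$ be a name with arity in $\Ar$.
\begin{enumerate}
\item $\Cov_s(G,e_0)$ persists in every $s'\ge s$. Together with $L_s(i,n)$ it implies $\Cov_s((G,n{:}B),e_0\cup\{i\})$.
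\item If $n$ is not listed and $i\notin e$ has the arity of $n$, then $s+(i,n)$ is a state above $s$ that lists $n$ under $i$. A name fresh for $s$ is not listed.
\item We may assume a state $s'\ge s$ that lists $n$. Given a finite set of labels, we may also assume a state $s'\ge s$ that contains them.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Persistence is immediate. A name declared in $G,n{:}B$ is either $n$ or, by Lemma~\ref{lem:heads}(1), is declared in $G$.

(2) Clause 4 for $s$ gives $\neg\dec(\Theta,n)$ and $\neg\dec(\Delta,n)$. By \rn{LF-ctx}, both extended contexts are well-formed. Clauses 1 and 2 follow by \rn{LF-ext}, \rn{LF-var} and unfolding. The old labels keep their entries and none of these is $n$, which gives clause 3. Clause 4 follows from (1). A listed name is typed in $\Delta$ by \rn{LF-type}, so it is not fresh for $\Delta$.

(3) For each $i\in e$, the name listed under $i$ is either $n$ or a different name. In the latter case $\neg L_s(i,n)$, by the uniqueness of entries and Lemma~\ref{lem:heads}(3). A bounded search through $e$ therefore decides whether $n$ is listed. If it is not, we use (2). The second assertion follows by induction on the number of missing labels, each being added with a fresh name.
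\end{proof}

\subsection{Representation}

Let $\vec c=c_1,\ldots,c_r$ be the term constants of $\Sigma$, with arities $\gamma_1,\ldots,\gamma_r$. They cannot be given types over $\iota$. We therefore evaluate with variables $\vec k$ in their place, and substitute the constants afterwards.

\begin{definition}[Representation]
Let $E^{\vec k}$ be $E$ extended by the entry $k_j$ for the symbol of each $c_j$. For a code $m$ of arity $\alpha$ and a term $x$ of arity $\gamma_1\to\cdots\to\gamma_r\to\alpha$, put
\[
\Val_s(m,x):=\exists d.\,\atm{\Delta}{d:\Pi k_1{:}\iota_{\gamma_1}\ldots\Pi k_r{:}\iota_{\gamma_r}.\;\lf{ev}_\alpha\,E^{\vec k}\,m\,(x\,\vec k)},
\qquad x^\circ:=x\,\vec c.
\]
A code is \emph{over} $s$ if its free labels are in $e$. Such a code \emph{represents} the term $t$ in $s$ if $t$ is $x^\circ$ for a term $x$ for which $\Val_s(m,x)$ has been derived.
\end{definition}

For example, the code of $\lf{lam}\ \lf{unit}\ (\lambda y.y)$ is related by $\Val_s$ to $\lambda\vec k.\,k_{\lf{lam}}\,k_{\lf{unit}}\,(\lambda y.y)$, and applying this term to $\vec c$ gives back the original. Note that $x$ is well-typed even if $x^\circ$ is not. A statement about all represented terms is formalized by quantifying over $x$.

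\begin{lemma}[Properties of Representation]\label{lem:rep}
Let $s$ be a state.
\begin{enumerate}
\item Every code over $s$ represents a term. Terms represented by convertible codes are interchangeable.
\item Representation persists in every state $s'\ge s$.
\item Let $y$ be fresh for $s$ and let $i\notin e$. If $m$ represents $t$ in $s+(i,y)$, then $\lambda i.m$ represents $\lambda y.t$ in $s$.
\item A constant of $\Sigma$ is represented by its symbol, and a listed name by its label. Let $t_0$ be a term built from constants of $\Sigma$ and variables $\vec v$, whose subterms have arities in $\Ar$. If $\vec m$ represent $\vec t$, then the normal form of $t_0[\vec m/\vec v]$ represents $t_0[\vec t/\vec v]$.
\end{enumerate}
\end{lemma}

\begin{proof}
With fresh names $\vec k$, the formula $\Val_s(m,x)$ says that $x\,\vec k$ is the value of $m$ in $E^{\vec k}$. Part (1) follows from Lemma~\ref{lem:eval}(1) and (4), by abstracting $\vec k$ from the value. Part (2) follows from Lemma~\ref{lem:eval}(2).

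For (3), use Lemma~\ref{lem:eval}(2) to move $y$ after $\vec k$, both in the context and in the environment. The unfolding property for abstractions then gives $\Val_s(\lambda i.m,\ \lambda\vec k.\lambda y.\,x\,\vec k)$.

For (4), the witnesses for $c_j$ and for a listed name $n$ are $\lambda\vec k.k_j$ and $\lambda\vec k.n$. If $x_1$ and $x_2$ are witnesses for $m_1$ and $m_2$, then $\lambda\vec k.(x_1\,\vec k)(x_2\,\vec k)$ is one for $m_1\,m_2$. Abstractions are handled by (2) and (3), with a fresh name and an unused label. Induction on $t_0$ shows that the unnormalized code $t_0[\vec m/\vec v]$ represents $t_0[\vec t/\vec v]$. By Lemma~\ref{lem:eval}(4), so does its normal form.
\end{proof}

We use two consequences repeatedly. Suppose that a canonical code $m$ represents $t$.
\begin{itemize}
\item If $m$ is $i\,\vec m$ for a symbol $i$, we can \emph{decompose} $t$. That is, we may replace it by $h\,\vec t$, where $h$ is the constant or listed name for $i$, and $\vec m$ represent $\vec t$.
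\item If $m$ is an abstraction, then $t\,y$ is represented in $s+(i,y)$ by the body of $m$, with $i$ in place of the bound label. This code is smaller than $m$.
\end{itemize}
We extend representation to types as follows. If $A_0$ is a type over $\Sigma$ whose subterms have arities in $\Ar$, and $\vec m$ represent $\vec t$, then the coded type $A_0[\vec m/\vec v]$ represents $A_0[\vec t/\vec v]$. If the shape is in $\Sh$, then by (4) the indices of the former represent those of the latter.

\section{Internal Adequacy}\label{sec:adequacy}

We now bring LF typing into the picture. We show that representation is a bijection on well-typed terms, that it preserves and reflects typing, and that it extends to contexts. The equivalence of a formula with its arithmetization then follows by induction on the formula.

\subsection{Adequacy for Terms}

The first lemma says that every well-typed term has a code.

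\begin{lemma}[Totality]\label{lem:total}
Suppose $\St(s)$, $\Cov_s(G,e)$ and $\atm{G}{M:A}$, where $A$ is admissible. Then $M\doteq t$ for a term $t$ represented by a canonical code over $s$.
\end{lemma}

\begin{proof}
We first reduce an admissible type $\Pi\vec y{:}\vec B.P$ to the atomic type $P$. Open the atom with fresh names $\vec y$, and add these to $s$ under unused labels $\vec\imath$. By Lemma~\ref{lem:states}, the hypotheses hold for the new state and the context $G,\vec y{:}\vec B$. If $M\,\vec y\doteq t$ and $m$ represents $t$ there, closing gives $M\doteq\lambda\vec y.t$. By Lemma~\ref{lem:rep}(3), $\lambda\vec\imath.m$ represents this term in $s$.

For atomic types we use Lemma~\ref{lem:simul}, with the state universally quantified in $F_a$. Let $M$ be $h\,\vec z$. The target of $h$ is in $\Sigma$, so its type has a shape in $\Sh$. If $h$ is a name, it is listed, by Lemma~\ref{lem:heads}(1) and $\Cov_s(G,e)$. The induction hypothesis and the reduction above give $z_j\doteq t_j$, with each $t_j$ represented by a canonical code. Then $h\,\vec t$ is so represented, and $h\,\vec z\doteq h\,\vec t$ by Lemma~\ref{lem:basic}(3).
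\end{proof}

The second lemma says that the code is unique.

\begin{lemma}[Injectivity]\label{lem:inj}
Let the canonical codes $m$ and $m'$ represent $t$ and $t'$ in a state $s$. If $t\doteq t'$ in $G$ at an admissible type, then $m$ and $m'$ are equal up to renaming of bound labels.
\end{lemma}

\begin{proof}
We argue by induction on the size of $m$, simultaneously for the finitely many admissible shapes. The state, the context and the indices are universally quantified.

\case{the type is a product}
Open the equation with a fresh name $y$ and pass to $s+(i,y)$. By the induction hypothesis, the bodies of $m$ and $m'$ agree when $i$ replaces their bound labels. Since $i$ is free in neither code, $m$ and $m'$ agree.

\case{the type is atomic}
Decompose the terms as $h\,\vec t$ and $h'\,\vec t\,'$. By Lemma~\ref{lem:heads}(3), we need consider only the case in which $h$ is $h'$. The head symbols of $m$ and $m'$ are then equal; for a name this is clause 3 in the definition of a state. The same lemma gives $t_j\doteq t'_j$ at types with shapes in $\Sh$, and the induction hypothesis applies to these.
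\end{proof}

\subsection{Adequacy for Typing Judgements}

To compare typing judgements we must say when a number describes a context.

\begin{definition}[Represented Contexts]
The formula $\Ctx_s(G,g)$ is the conjunction of the following:
\begin{enumerate}
\item $g$ codes a well-formed context over $\Sigma$, with labels in $e$ and shapes in $\Sh$;
\item $\ok(G)$ and $\Cov_s(G,\dom(g))$;
\item for each declaration $i{:}\ty{\sigma}{\vec q}$ in $g$, there are $f$ and $\vec p$ such that $L_s(i,f)$, $\Val_s(q_j,p_j)$ for all $j$, and $\atm{G}{f:\ty{\sigma}{\vec p^{\,\circ}}}$.
\end{enumerate}
\end{definition}

This formula holds for the empty context and persists in larger states. Suppose that $\Ctx_s(G,g)$ and $L_s(i,n)$ hold in a state $s$. Clauses 2 and 3 give
\begin{equation}\label{eq:dec}
\dec(G,n)\ \equiv\ i\in\dom(g).
\end{equation}
If, moreover, $B'$ represents a type $B$ with shape in $\Sh$, then
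\begin{equation}\label{eq:ext}
\ok(G,n{:}B)\text{ and the well-formedness of }(g,i{:}B')\text{ imply }\Ctx_s((G,n{:}B),(g,i{:}B')).
\end{equation}
For \eqref{eq:ext}, clause 2 comes from Lemma~\ref{lem:states}(1). Clause 3 comes from \rn{LF-ext} for the old declarations and from \rn{LF-var} for the new one.

In the next lemma, judgements with the context $g$ are arithmetical statements about codes.

\begin{lemma}[Typing]\label{lem:typing}
Suppose $\St(s)$ and $\Ctx_s(G,g)$. Let $A'$ represent an admissible type $A$, and let the canonical code $m$ represent a term $t$ of the same arity.
\begin{enumerate}
\item If $\wf(G,A)$ holds and $A'$ is well-formed in $g$, then $\atm{G}{t:A}$ is equivalent to $g\vdash m:A'$.
\item If the shape of $A$ is in $\Sh$, then $\wf(G,A)$ holds exactly when $A'$ is well-formed in $g$.
\item If the shape of $A$ is in $\Sh$ and $L_s(i,n)$, then $\ok(G,n{:}A)$ holds exactly when $(g,i{:}A')$ is well-formed. In that case $\Ctx_s((G,n{:}A),(g,i{:}A'))$.
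\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on the size of $m$, simultaneously for all admissible shapes and with the other data universally quantified. For this purpose we write $A$ as $\Pi\vec x{:}\vec B.P$, and we need only the finitely many patterns $A_0$ that occur as parts of the types in $\Sigma$, of generic types, and of their classifiers. A represented type with shape in $\Sh$ is an instance of the generic pattern, and the only other types to which we apply (1) are instances of these parts.

\case{$A$ is $\Pi x{:}B.C$}
Take a fresh name $y$ and pass to $s+(i,y)$. From $\wf(G,A)$ we obtain $\wf(G,B)$ and hence $\ok(G,y{:}B)$. Opening its remaining conjuncts gives $\wf((G,y{:}B),C[y/x])$. The corresponding facts hold for the codes, so \eqref{eq:ext} applies. The induction hypothesis for $t\,y$ gives the result, by Lemma~\ref{lem:basic}(1) on one side and the LF rule for abstractions on the other.

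\case{$A$ is $a'\,\vec U$}
Let $m$ be $i\,\vec m$, and decompose $t$ as $h\,\vec t$. If $i$ is a label outside $\dom(g)$, both sides are false, by \eqref{eq:dec} and Lemma~\ref{lem:heads}(1). Otherwise we have $\atm{G}{h:\Pi\vec x{:}\vec A.\,a\,\vec N}$ for a type that is represented by the type of $i$ in $\Sigma$ or $g$. This follows from \rn{LF-ax} and \rn{LF-ext} for a constant, and from clause 3 for a name.

We compare the conditions of Lemma~\ref{lem:heads}(2) with those of the spine property for $m$. Both fail if $a'$ is not $a$. Suppose that the first $j-1$ arguments have the required types on both sides. Applying $h$ to them and using \rn{LF-type} gives $\wf(G,A_j[\vec t/\vec x])$. This type has a shape in $\Sh$, and it is represented by the type required of $m_j$, which is well-formed by the substitution theorem of LF. The induction hypothesis therefore makes the $j$th typing conditions equivalent. It follows that the two lists of typing conditions are equivalent.

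It remains to compare $U_l\doteq N_l[\vec t/\vec x]$ with the equality of the canonical codes that represent its two sides. The former implies the latter by Lemma~\ref{lem:inj}. The latter implies the former by Lemma~\ref{lem:rep}(1) and reflexivity, since $U_l$ is typed by $\wf(G,A)$.

\smallskip
For (2), apply (1) to the indices of $A$ in order. When the earlier indices are typed, the next classifier is well-formed on both sides, by Lemma~\ref{lem:basic}(2) and the substitution theorem. Part (3) follows from \rn{LF-ctx}, part (2), \eqref{eq:dec} and \eqref{eq:ext}.
\end{proof}

\subsection{Adequacy for Quantifiers}

The purpose of a guard is to provide codes for the variables it restricts.

\begin{lemma}[Guards]\label{lem:guard}
Suppose $\St(s)$ and $\Cov_s(G,e)$. Let $H$ be an assumption with context $G,\vec n{:}\vec B$ that is either an instance of a guard in $F$, or is $\ok(G,\vec n{:}\vec B)$ for a block in $F$. Let $x$ be the raised eigenvariable standing for a variable that occurs strictly in this guard or block. Then we may assume a state $s'\ge s$ that lists $\vec n$, and we may replace $x$ by a term represented in $s'$ by a canonical code.
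\end{lemma}

\begin{proof}
Enlarge the state so that it lists $\vec n$. By Lemma~\ref{lem:states}(1), it then covers $G$ followed by any prefix of $\vec n{:}\vec B$. The strict occurrence lies in the term of $H$, in an index of its type, or in an index of some $B_j$. By \rn{LF-type} and \rn{LF-ctx}, it therefore lies in a term that has an admissible type in one of these contexts, say $G'$.

Follow the path to the occurrence. We pass an abstraction by opening it with a fresh name. We pass a head by Lemma~\ref{lem:heads}(1) and (2), which apply because strictness makes it a constant or a name. At the end we have $\atm{G',\vec y{:}\vec C}{x\,y_{j_1}\ldots y_{j_l}:P}$, where $j_1,\ldots,j_l$ are distinct. Closing shows that $X=\lambda\vec y.\,x\,y_{j_1}\ldots y_{j_l}$ has an admissible type in $G'$. By Lemma~\ref{lem:total}, $X\doteq t$ for a represented term $t$.

Now $x$ is $\lambda v_1\ldots\lambda v_l.\,X\,\vec w$, where $w_{j_q}$ is $v_q$ and the other members of $\vec w$ are arbitrary listed names of the right arities. Such names can be added to the state. Replacing $X$ by $t$ gives a represented term, by Lemma~\ref{lem:rep}(4).
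\end{proof}

There is an arithmetical counterpart to this lemma. Suppose that a variable occurs strictly in a valid instance of a guard, or in a block of a well-formed instance of a schema in $F$. The body of its value is then part of a well-typed term, all of whose heads and bound variables have shapes in $\Sh$. Hence $\HA$ proves that the G\"odel number of the value is a \emph{code}, that is, involves only arities in $\Ar$.

The next lemma contains the only use of \rn{ctx-ind}.

\begin{lemma}[Contexts]\label{lem:contexts}
Let $\CC$ be a schema in $F$ and let $s$ be a state.
\begin{enumerate}
\item Given $\Gamma$ of schema $\CC$ with $\ok(\Gamma)$, we may assume a state $s'\ge s$ and a coded instance $g$ of $\CC$ such that $\Ctx_{s'}(\Gamma,g)$.
\item Given a well-formed coded instance $g$ of $\CC$, we may assume a state $s'\ge s$ and a $\Gamma$ of schema $\CC$ such that $\Ctx_{s'}(\Gamma,g)$.
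\end{enumerate}
\end{lemma}

\begin{proof}
Fix the goal $Q$. In both parts the empty context is immediate.

(1) Apply \rn{ctx-ind} to the assertion, universally closed over $s$ and the free variables of $Q$. The induction variable is taken to be distinct from these. In the step we have $\ok(\Gamma,\vec n{:}\vec B)$, with eigenvariables $\vec x$ for the parameters of the block. The induction hypothesis lets us assume a state in which some $g$ represents $\Gamma$. By Lemma~\ref{lem:guard}, we may further assume that $\vec n$ are listed under labels $\vec\imath$ and that $\vec x$ are represented by codes $\vec m$. The instance of the block with $\vec\imath$ and $\vec m$ then represents $\vec n{:}\vec B$, declaration by declaration. Lemma~\ref{lem:typing}(3) appends it to $g$. The result is a coded instance of $\CC$ that represents $\Gamma,\vec n{:}\vec B$.

(2) Use induction on the number of blocks. Let $g$ be $g_0$ followed by a block with labels $\vec\imath$ and parameters $\vec m$. The induction hypothesis lets us assume a $\Gamma$ represented by $g_0$. Enlarge the state to contain $\vec\imath$ and the free labels of $\vec m$. Let $\vec n$ be the names listed under $\vec\imath$, and let $\vec t$ be terms represented by $\vec m$. Append to $\Gamma$ the instance of the block with $\vec n$ and $\vec t$. The result is an instance of $\CC$, and by Lemma~\ref{lem:typing}(3) it is represented by $g$.
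\end{proof}

We can now prove the central result.

\begin{theorem}[Internal Adequacy]\label{th:adequacy}
Let $F$ be a closed guarded formula over $\Sigma$. Then $\PS$ proves $F\equiv\overline{F^\#_\Sigma}$ over $\Sigma^*$.
\end{theorem}

\begin{proof}
We prove a more general statement for each guarded subformula $F'$ of $F$, by induction on $F'$. Let $s$ be a state that lists each name in $F$ under its own G\"odel number. Let the free term variables of $F'$ be replaced by terms represented by canonical codes $\vec m$, and let its free context variables be represented by $\vec g$. Then the resulting formula is equivalent to $F'^\#(\vec m,\vec g)$. These hypotheses persist when the state is enlarged.

\case{$F'$ is an atom}
Apply Lemma~\ref{lem:typing}(3) to the displayed declarations of its context in order. Then apply part (2) of that lemma to the type, and part (1) to the term. On both sides the atom implies the well-formedness conditions needed at each step. In $\PS$ this is by \rn{LF-ctx} and \rn{LF-type}.

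\case{$F'$ is $\top$, $\bot$ or is formed by a connective}
This is immediate from the induction hypothesis.

\case{$F'$ is $\mathcal{Q}.(H_1\supset\cdots\supset H_k\supset F'')$}
Assume $F'^\#$, introduce the quantified variables, and assume the guards. Each new context variable satisfies $\ok$, by \rn{LF-ctx}. By Lemma~\ref{lem:contexts}(1), we may assume that it is represented by a coded instance of its schema. By Lemma~\ref{lem:guard}, we may replace each new term variable by a represented term. The atomic case gives each $H_j^\#$ for the resulting codes. Hence $F''^\#$ holds for them, and the induction hypothesis gives $F''$.

Conversely, assume $F'$, and take numbers in the ranges of the arithmetized quantifiers that satisfy each $H_j^\#$. Those for contexts code well-formed instances, and those for terms are codes. By Lemmas~\ref{lem:contexts}(2), \ref{lem:states}(3) and~\ref{lem:rep}(1), we may assume contexts and terms that they represent. Instantiate $F'$ with these. The atomic case gives the guards, so $F''$ holds, and the induction hypothesis gives $F''^\#$.

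\case{$F'$ is $\exists\vec x.(H_1\wedge\cdots\wedge H_k\wedge F'')$}
Witnesses for $F'$ can be replaced by represented terms, by Lemma~\ref{lem:guard}, and their codes are witnesses for $F'^\#$. Conversely, witnesses for $F'^\#$ are codes, and in a larger state they represent witnesses for $F'$. Both directions use the atomic case and the induction hypothesis.

\smallskip
Finally, a state of the required kind exists. Start with the empty state and add the names in $F$ one at a time, using Lemma~\ref{lem:states}(2). Each is unlisted when it is added, because the earlier entries are different names.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
It remains to show that (1) implies (2). If $\HA$ proves $F^\#_\Sigma$, then $\PS$ proves its translation by Lemma~\ref{lem:numbers}(1), and hence proves $F$ by Theorem~\ref{th:adequacy}. The rules \rn{incl} and \rn{ctx-ind} were used only for the schemas that occur in $F$.
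\end{proof}

\section{Consequences of Completeness}\label{sec:consequences}

We first use the theorem to delimit what can be proved. We then turn to the extensions concerning contexts that were proposed in~\cite[Section 8.1]{Sou21}.

\subsection{The Strength of the Proof System}

Internal adequacy is unaffected by further axioms, so the completeness theorem relativizes.

\begin{theorem}[Relative Completeness]\label{th:relative}
Let $F$ be a closed guarded formula over $\Sigma$, and consider provability over $\Sigma^*$.
\begin{enumerate}
\item For a set $T$ of sentences in the language of $+$ and $\times$, $\PS$ proves $F$ from the translations of $T$ if and only if $\HA+T$ proves $F^\#$. In particular, $F$ is valid if and only if it is provable from a true sentence of arithmetic.
\item $\PS$ with the law of excluded middle proves $F$ if and only if $\PA$ proves $F^\#$.
\item If $F$ has the form $\mathcal{Q}.(H_1\supset\cdots\supset H_k\supset\exists\vec x.(H'_1\wedge\cdots\wedge H'_l))$ with atoms $H_j$ and $H'_j$, then $\PS$ itself proves $F$ if and only if $\PA$ proves $F^\#$.
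\end{enumerate}
\end{theorem}

\begin{proof}
In (1) and (2), the implications from arithmetic to the logic follow from Theorem~\ref{th:adequacy}. For the converses we use Section~\ref{sec:sound}. An induction on $\varphi$ shows that $\HA$ proves $(\overline\varphi)^\#\leftrightarrow\varphi$, and $\PA$ proves the arithmetization of each instance of excluded middle. In (3), $F^\#$ is a $\Pi^0_2$ sentence, and $\PA$ and $\HA$ prove the same $\Pi^0_2$ sentences~\cite{Tro73}.
\end{proof}

Part (3) covers the usual statements of type preservation, confluence and cut admissibility. A proof of such a statement may use named variables, classical logic and arithmetically definable logical relations. As long as it can be carried out in $\PA$, the statement has a proof in $\PS$.

The completeness theorem also says when the design of rules can stop. Suppose that further rules are added and that Theorem~\ref{th:sound} continues to hold, as it does for lexicographic induction. Then no new guarded formula becomes provable. Such rules may still shorten proofs greatly.

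The upper bound excludes some natural theorems, whatever auxiliary families are used.

\begin{theorem}\label{th:T}
Let $\Sigma$ be an adequate encoding of G\"odel's T, with families $\lf{of}$ for typing and $\lf{eval}$ for evaluation to numerals, and with a constant $\lf{num}$ for the type of numbers. The valid guarded formula
\[
\forall e\,d.\;\atm{\cdot}{d:\lf{of}\,e\ \lf{num}}\supset\exists v\,d'.\,\atm{\cdot}{d':\lf{eval}\,e\,v}
\]
is not provable in $\PS$, and hence not in $\PS_0$, over any conservative extension of $\Sigma$.
\end{theorem}

\begin{proof}
Otherwise Theorem~\ref{th:main} would make the evaluation of closed numerical terms a provably total recursive function of $\HA$. Take a primitive recursive enumeration $e_0,e_1,\ldots$ of the closed terms for functions from numbers to numbers, together with their typing derivations. The function sending $k$ to one more than the value of $e_k$ at $k$ would be provably total as well. Every provably total recursive function of $\HA$ is definable in T~\cite{God58,Tro73}, but this function differs from every $e_k$.
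\end{proof}

\subsection{Relations Between Contexts}

Let $\CC_1,\ldots,\CC_k$ be guarded schemas over $\Sigma$, and let $R$ be a relation on their well-formed instances. Call $R$ \emph{invariant} if $R(\vec G)$ implies $R(\vec G')$ whenever one permutation of names takes the set of declarations of each $G_j$ onto that of $G'_j$. A formula with free variables $\vec\Gamma$ \emph{defines} $R$ if it is valid for exactly those well-formed instances that satisfy $R$.

\begin{theorem}[Definable Context Relations]\label{th:relations}
The relation $R$ is defined by a formula without names, over some conservative extension of $\Sigma$, if and only if it is arithmetical and invariant. The defining formula $\widehat R$ can be taken to be guarded. If $\HA$ proves the invariance of an arithmetical definition $\varphi$ of $R$, then it proves $\widehat R^\#\leftrightarrow\varphi$ for well-formed instances.
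\end{theorem}

\begin{proof}
A definable relation is arithmetical by arithmetization. It is invariant because validity is invariant under permutations of names, and because an atom depends only on the set of declarations in a well-formed value of its context variable.

Conversely, form $\Sigma^*$ with $\Sh$ and $\Ar$ large enough for the schemas, and let $\widehat R(\vec\Gamma)$ be
\[
\Pi\Theta{:}\UU.\,\Pi\Delta{:}\UU.\,\forall E\,e\,\vec g.\;
\St(s)\supset\bigwedge_j\bigl(\Ctx_s(\Gamma_j,g_j)\wedge g_j\text{ is an instance of }\CC_j\bigr)\supset\varphi(\vec g),
\]
where $s=(\Theta,\Delta,E,e)$. Number variables are guarded by $N$, and $\Theta$, $\Delta$ and $E$ by clause 1 of $\St(s)$. Each other quantified variable occurs, strictly if it is a term variable, in an accompanying typing, $\lf{mem}$, $\lf{ev}$ or arithmetical atom. After existential quantifiers are moved out of conjunctions and antecedents, the formula is guarded.

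Suppose that $\St(s)$ is valid. Then $L_s$ is the graph of an arity-preserving injection $\rho$ from $e$ into the names. By induction on evaluation derivations, $\Val_s(m,x)$ implies that $x^\circ$ is the normal form of $m$ with its free labels replaced according to $\rho$, and every code over $s$ has such an $x$. Hence, for well-formed instances $G$ and $g$ with $g$ over $s$, the formula $\Ctx_s(G,g)$ says that $\rho$ takes the declarations of $g$ onto those of $G$.

Since $\rho$ extends to a permutation, invariance shows that $R(\vec G)$ implies $\widehat R(\vec G)$. For the other direction, take the state that lists each name in $\vec G$ under its own number, and let $\vec g$ be the codes of $\vec G$. All of this reasoning can be carried out in $\HA$, given invariance.
\end{proof}

We can now apply Theorem~\ref{th:main} with $\Sigma^*$ in place of $\Sigma$. It shows that completeness extends to guarded formulas that mention provably invariant context relations. Such relations therefore require neither a new form of atom nor rules of their own.

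\subsection{The Need for Induction on Contexts}

Without \rn{ctx-ind}, completeness fails for a reason that has nothing to do with arithmetic.

\begin{theorem}\label{th:independence}
Let $\Sigma$ declare $v:\Type$ and $p:v\to\Type$, with no constants for these families. Let $\CC$ have the single block $\{x\}(d{:}p\,x,\ y{:}v)$. The guarded formula
\[
\Pi\Gamma{:}\CC.\,\forall z.\;\atm{\Gamma}{z:v}\supset\bot
\]
is provable in $\PS$ over a conservative extension. It is not provable without \rn{ctx-ind} over any conservative extension, even with excluded middle and with all valid formulas without context quantifiers as axioms.
\end{theorem}

\begin{proof}
The first block of a nonempty well-formed instance would need a term of type $v$ in the empty context, and there is none. The only well-formed instance is thus the empty one. This argument establishes the formula in $\HA$, so Theorem~\ref{th:main} applies.

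For unprovability we reinterpret the context quantifiers. Fix an infinite set $X$ of names of arity $o$ that omits infinitely many such names. Let contexts be linearly ordered, possibly infinite, sequences of block instances in which all but finitely many of the names belong to $X$. Call a context well-formed if each finite set of its declarations lies in a finite subsequence that is a well-formed LF context. Call an atom valid if its context is well-formed and it is valid for some such subsequence.

These contexts are closed under permutations and under appending blocks, and finitely many of them leave infinitely many names of each arity unused. By weakening, finitely many valid atoms with the same context are valid in a common finite subsequence. The formation rules, the spine property and the meta-theorems of LF therefore carry over. Moreover, a declared name belongs to a block with a definite position relative to any finitely many other blocks. These are the only properties of contexts used in the proof of Theorem~\ref{th:sound} outside the case of \rn{ctx-ind}. All the other rules are consequently sound for this interpretation. So is excluded middle, and formulas without context quantifiers keep their meaning.

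Now take distinct names from $X$ and form the context
\[
\ldots,\ d_3{:}p\,y_4,\ y_3{:}v,\ d_2{:}p\,y_3,\ y_2{:}v,\ d_1{:}p\,y_2,\ y_1{:}v.
\]
It is well-formed, because its last $k$ blocks preceded by $y_{k+1}{:}v$ form a well-formed LF context. The name $y_1$ has type $v$ in it, so the formula fails.
\end{proof}

\section{Comparisons with Related Work}\label{sec:related}

We know of no earlier completeness theorem for $\logic$. The closest work concerns its proof rules, the reach of other reasoning systems, and the adequacy of particular encodings.

\subsection{Adelfa}

The logic, the system $\PS_0$ and its soundness proof are due to Southern and Nadathur~\cite{Sou21,NS21}. Section~\ref{sec:sound} formalizes their argument, with the depth of terms in place of the height of derivations. Schema subsumption and induction on contexts were proposed in the thesis. Johnson and Nadathur~\cite{JN25} give a sound rule for transporting theorems between schemas, based on subordination. Our rule \rn{incl} covers only the elementary situation in which the context itself is unchanged. Theorem~\ref{th:main} shows that this suffices in principle, once the other rules of $\PS$ are present.

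\subsection{Twelf, Beluga and Abella}

Wang and Nadathur~\cite{WN13} extract explicit proofs from Twelf's totality checker when neither regular worlds nor lemmas are used. A totality assertion whose world is a guarded schema has the form treated in Theorem~\ref{th:relative}(3). It therefore has an explicit proof in $\PS$ whenever it is provable in $\PA$. We have not formalized Twelf's checker, and we do not give a direct translation from it.

The limits of Twelf's methods have motivated structural logical relations~\cite{SS08} and stronger induction principles~\cite{SS09}. Theorem~\ref{th:T} locates a limit of this kind for Adelfa. Comparisons between Twelf, Beluga and Abella~\cite{BCG14} in their treatment of contexts have been made through benchmarks~\cite{FMP15}. Our results do not determine the strength of those systems.

\subsection{Adequacy and First-Order Encodings}

Particular higher-order encodings have been related to first-order ones by machine. Examples are Gacek's translation to de Bruijn notation in Abella~\cite{Gac09} and the case study of Cheney, Norrish and Vestergaard~\cite{CNV12}. Crary~\cite{Cra09} shows how to pass between implicit and explicit contexts within Twelf, and that technique is the closest precursor of our states. Carrying free variables in a list goes back to Despeyroux and Hirschowitz~\cite{DH94}. Computing with a higher-order term by replacing its constants is the basis of the iterator of Sch\"urmann, Despeyroux and Pfenning~\cite{SDP01}. Theorem~\ref{th:adequacy} differs from these results in treating every signature, including its dependent typing, and every guarded formula over it.

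\section{Conclusion}\label{sec:conclusion}

For guarded formulas, reasoning about LF specifications through higher-order abstract syntax in $\PS$ is exactly as strong as reasoning about their G\"odel numbers in Heyting arithmetic. The language of $\logic$ is already rich enough for this. Its proof system needs some basic facts about LF, inclusion of schemas, and induction on contexts.

Two questions remain. The first concerns unguarded formulas, which can make assertions about ill-typed terms. Our completeness proof does not apply to them, since $\PS$ provides induction only on terms that are well-typed. The second is practical. The derivations we construct pass through a coding of syntax and are not ones a user would want to write. A tactic based on Theorem~\ref{th:adequacy}, with a convenient first-order datatype in place of numbers, would let a development switch representations at just those points where names have to be inspected.

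\begin{thebibliography}{BCG{\textsuperscript{+}}14}

\bibitem[BCG{\textsuperscript{+}}14]{BCG14}
D.~Baelde, K.~Chaudhuri, A.~Gacek, D.~Miller, G.~Nadathur, A.~Tiu, and Y.~Wang.
Abella: A system for reasoning about relational specifications.
\emph{Journal of Formalized Reasoning}, 7(2), 2014.

\bibitem[Bek84]{Bek84}
H.~Beki\'c.
Definable operations in general algebras, and the theory of automata and flowcharts.
In \emph{Programming Languages and Their Definition}, LNCS 177. Springer, 1984.

\bibitem[CH06]{CH06}
K.~Crary and R.~Harper.
Logic Column 16: Higher-order abstract syntax: Setting the record straight.
arXiv:cs/0607141, 2006.

\bibitem[Che05]{Che05}
J.~Cheney.
Logic Column 14: Nominal logic and abstract syntax.
\emph{SIGACT News}, 36(4), 2005.

\bibitem[CNV12]{CNV12}
J.~Cheney, M.~Norrish, and R.~Vestergaard.
Formalizing adequacy: A case study for higher-order abstract syntax.
\emph{Journal of Automated Reasoning}, 49(2), 2012.

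\bibitem[Coo78]{Coo78}
S.~A. Cook.
Soundness and completeness of an axiom system for program verification.
\emph{SIAM Journal on Computing}, 7(1):70--90, 1978.

\bibitem[Cra09]{Cra09}
K.~Crary.
Explicit contexts in LF.
In \emph{LFMTP 2008}, ENTCS 228, 2009.

\bibitem[DH94]{DH94}
J.~Despeyroux and A.~Hirschowitz.
Higher-order abstract syntax with induction in Coq.
In \emph{LPAR}, 1994.

\bibitem[FMP15]{FMP15}
A.~P. Felty, A.~Momigliano, and B.~Pientka.
The next 700 challenge problems for reasoning with higher-order abstract syntax representations. Part 2: A survey.
\emph{Journal of Automated Reasoning}, 55:307--372, 2015.

\bibitem[Gac09]{Gac09}
A.~Gacek.
\emph{A Framework for Specifying, Prototyping, and Reasoning about Computational Systems}.
PhD thesis, University of Minnesota, 2009.

\bibitem[G\"od58]{God58}
K.~G\"odel.
\"Uber eine bisher noch nicht ben\"utzte Erweiterung des finiten Standpunktes.
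\emph{Dialectica}, 12:280--287, 1958.

\bibitem[Gol81]{Gol81}
W.~D. Goldfarb.
The undecidability of the second-order unification problem.
\emph{Theoretical Computer Science}, 13:225--230, 1981.

\bibitem[HHP93]{HHP93}
R.~Harper, F.~Honsell, and G.~Plotkin.
A framework for defining logics.
\emph{Journal of the ACM}, 40(1):143--184, 1993.

\bibitem[HL07]{HL07}
R.~Harper and D.~R. Licata.
Mechanizing metatheory in a logical framework.
\emph{Journal of Functional Programming}, 17(4--5):613--673, 2007.

\bibitem[JN25]{JN25}
C.~Johnson and G.~Nadathur.
Transporting theorems about typeability in LF across schematically defined contexts.
In \emph{PPDP}, 2025. arXiv:2509.26362.

\bibitem[Mil91]{Mil91}
D.~Miller.
A logic programming language with lambda-abstraction, function variables, and simple unification.
\emph{Journal of Logic and Computation}, 1(4):497--536, 1991.

\bibitem[NS21]{NS21}
G.~Nadathur and M.~Southern.
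A logic for reasoning about LF specifications.
arXiv:2107.00111, 2021.

\bibitem[PD10]{PD10}
B.~Pientka and J.~Dunfield.
Beluga: A framework for programming and reasoning with deductive systems.
In \emph{IJCAR}, LNCS 6173, pages 15--21, 2010.

\bibitem[PS98]{PS98}
F.~Pfenning and C.~Sch\"urmann.
Algorithms for equality and unification in the presence of notational definitions.
In \emph{TYPES}, 1998.

\bibitem[PS99]{PS99}
F.~Pfenning and C.~Sch\"urmann.
System description: Twelf, a meta-logical framework for deductive systems.
In \emph{CADE-16}, LNAI 1632, pages 202--206, 1999.

\bibitem[Sch00]{Sch00}
C.~Sch\"urmann.
\emph{Automating the Meta Theory of Deductive Systems}.
PhD thesis, Carnegie Mellon University, 2000.

\bibitem[SDP01]{SDP01}
C.~Sch\"urmann, J.~Despeyroux, and F.~Pfenning.
Primitive recursion for higher-order abstract syntax.
\emph{Theoretical Computer Science}, 266:1--57, 2001.

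\bibitem[SN21]{SN21}
M.~Southern and G.~Nadathur.
Adelfa: A system for reasoning about LF specifications.
In \emph{LFMTP}, 2021. arXiv:2107.07666.

\bibitem[Sou21]{Sou21}
M.~Southern.
\emph{A Framework for Reasoning About LF Specifications}.
PhD thesis, University of Minnesota, 2021. arXiv:2105.04110.

\bibitem[SS08]{SS08}
C.~Sch\"urmann and J.~Sarnat.
Structural logical relations.
In \emph{LICS}, 2008.

\bibitem[SS09]{SS09}
J.~Sarnat and C.~Sch\"urmann.
Lexicographic path induction.
In \emph{TLCA}, 2009.

\bibitem[Tro73]{Tro73}
A.~S. Troelstra, editor.
\emph{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}.
Lecture Notes in Mathematics 344. Springer, 1973.

\bibitem[WN13]{WN13}
Y.~Wang and G.~Nadathur.
Towards extracting explicit proofs from totality checking in Twelf.
In \emph{LFMTP}, 2013. arXiv:1307.1738.

\end{thebibliography}

\end{document}
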